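\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Zcc}{\mathsf Z^{\mathrm{cc}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\kk}{k}
\DeclareMathOperator{\supp}{supp}
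\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nb}{N}

\title{Graphical groups of higher nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossmann and Voll proved that the class numbers of graphical groups, the
class-$2$ nilpotent quotients of right-angled Artin groups, depend uniformly on
the ring of coefficients.

We determine how far this extends to higher nilpotency class. Over finite fields
of characteristic larger than the class, it always extends: the number of
conjugacy classes of each size is a polynomial in $q-1$ with nonnegative
coefficients, given by an explicit combinatorial formula. Over quotients of
compact discrete valuation rings, it extends to class~$3$ and fails in class~$4$.
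\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A graph determines a right-angled Artin group and, through its nilpotent
quotients, a unipotent group scheme of each nilpotency class. In class~$2$, these
are the graphical groups. Rossmann and Voll \cite{cico,joins} enumerated their
conjugacy classes by means of ask zeta functions and found that one rational
function describes the answer over all compact discrete valuation rings (DVRs).
General unipotent groups have no such property \cite[\S7]{ask}.

This leaves open whether uniformity is caused by the graph or by the restriction
to class~$2$. We show that the answer depends on the coefficients. Over finite
fields, the graph suffices, in every class. Over DVRs, the class matters, and
uniformity first fails in class~$4$.

\subsection{Graphical groups of arbitrary class}

\paragraph{From graphs to Lie rings.}
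Let $\Gamma=(V,E)$ be a finite loopless graph with adjacency relation $\sim$. Let
$L=L_\Gamma$ be the Lie ring generated by $V$ subject to $[u,v]=0$ whenever
$u\not\sim v$. It is graded by \emph{multidegrees} $\mu\in\NN_0V$, and we write
$|\mu|=\sum_v\mu_v$. Each $L_\mu$ is a free abelian group. Its rank $d_\mu$ is
determined by
\[
\prod_{\mu\ne0}(1-z^\mu)^{d_\mu}=\sum_{I}(-1)^{|I|}\prod_{v\in I}z_v,
\]
where $I$ ranges over the independent sets of $\Gamma$; see \cite{CF,DK}.

\paragraph{From Lie rings to groups.}
For $c\ge1$, let $\fg_{\Gamma,c}$ be the quotient of $L$ by the sum of all $L_\mu$
with $|\mu|>c$. If $c!$ is invertible in a ring $R$, then the Hausdorff series
turns $\fg_{\Gamma,c}\otimes R$ into a group $\GG_{\Gamma,c}(R)$, the
\emph{graphical group of class $c$}. Let $p>c$ be a prime. By the Lazard
correspondence \cite{Khu}, $\GG_{\Gamma,c}(\ZZ/p^k)$ is the largest quotient of
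class at most $c$ and exponent dividing $p^k$ of the right-angled Artin group
$\langle V\mid uv=vu\text{ for }u\not\sim v\rangle$.

Let $\kk(G)$ be the number of conjugacy classes of a finite group $G$. For a
compact DVR $\fO$ with maximal ideal $\fP$, the \emph{class-counting zeta
function} is
\[
\Zcc_{\GG_{\Gamma,c}\otimes\fO}(T)=\sum_{k\ge0}\kk\bigl(\GG_{\Gamma,c}(\fO/\fP^k)\bigr)T^k.
\]

\subsection{Background: the Uniformity Theorem}

Our starting point is the following result, for which \cite{joins} gives a second
proof.

\begin{thm}[{Uniformity Theorem \cite[Thm~A and Prop.~3.9]{cico}}]\label{thm:RV}
For each graph $\Gamma$, there exists $W^-_\Gamma\in\QQ(X,T)$ such that
$\Zcc_{\GG_{\Gamma,2}\otimes\fO}(T)=W^-_\Gamma(q,q^{|E|}T)$ for each compact DVR
$\fO$ with odd residue field size $q$.
\end{thm}

With a suitable integral model of the group, even $q$ is also allowed in
\cite{cico}.

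\subsection{Result: polynomiality in every class}\label{ss:A}

Fix $\Gamma$ and $c$, and let $\cC=\{\mu:|\mu|\le c,\ d_\mu>0\}$. Order
multidegrees first by $|\mu|$ and then lexicographically. This total order $\prec$
is invariant under translation. Two multidegrees \emph{touch} if some vertex in
the support of one is equal or adjacent to some vertex in the support of the
other.

A \emph{pattern} is a subset $P\subset\cC$. For $\kappa\in\cC$, let $P(\kappa)$ be
the least element of $P$ which touches $\kappa$, if there is one. Turn $P$ into a
weighted graph by joining distinct touching elements $\nu,\nu'$ by an edge of
weight $\nu+\nu'$. Let $m_\mu(P)$ be the number of connected components formed by
the edges of weight $\prec\mu$, minus the number formed by the edges of weight
$\preceq\mu$. (This is the number of edges of weight $\mu$ in a minimum spanning
forest.) Define
\begin{equation}\label{eq:r}
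r_\mu(P)=m_\mu(P)+\sum_{\kappa\,:\,\kappa+P(\kappa)=\mu}\bigl(d_\kappa-[\kappa\in P]\bigr),
\qquad r(P)=\sum_{|\mu|\le c}r_\mu(P).
\end{equation}
Call $P$ \emph{admissible} if $r_\mu(P)<d_\mu$ for all $\mu\in P$.

\begin{thmabc}[Polynomiality Theorem]\label{thm:A}
Let $\Gamma$ be a graph and $c\ge1$. Define
\[
F_{\Gamma,c}(X,Y)=\sum_{P\text{ admissible}}Y^{r(P)}\prod_{\mu\in P}\bigl(X^{d_\mu-r_\mu(P)}-1\bigr).
\]
Let $q$ be a power of a prime $p>c$. Then the number of conjugacy classes of size
$q^i$ of $\GG_{\Gamma,c}(\FF_q)$ is the coefficient of $Y^i$ in
$F_{\Gamma,c}(q,Y)$, and no other sizes occur. In particular, these numbers and
$\kk(\GG_{\Gamma,c}(\FF_q))$ are polynomials in $q-1$ with nonnegative integer
coefficients.
\end{thmabc}

\begin{rem}[Precursors to Theorem~\ref{thm:A}]\quad
\begin{enumerate}
\item The case $c=2$ is due to Rossmann \cite{csp}. The degree of
$F_{\Gamma,2}(X,1)$ is studied in \cite{CPR}.
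\item The case of complete graphs, that is, of relatively free groups, is due to
O'Brien and Voll \cite{OV}. There, all nonzero multidegrees touch and $r(P)$ only
depends on the least element of $P$.
\end{enumerate}
We are not aware of an earlier result for general graphs and $c\ge3$.
\end{rem}

\begin{ex}\label{ex:path}
If $\Gamma$ is the path on three vertices, then
\[
F_{\Gamma,3}=X^5+X^2(X+1)(X^2-1)Y^3+X^2(X-1)(X^3+X^2-1)Y^4.
\]
Hence $\GG_{\Gamma,3}(\FF_q)$, of order $q^{10}$, has $q^6+2q^5-2q^3$ conjugacy
classes.
\end{ex}

\subsection{Result: uniformity in class three}

\begin{thmabc}[Uniformity in class $3$]\label{thm:B}
For each graph $\Gamma$, there exists $W_{\Gamma,3}\in\QQ(X,T)$ such that
\[
\Zcc_{\GG_{\Gamma,3}\otimes\fO}(T)=W_{\Gamma,3}(q,T)
\]
for each compact DVR $\fO$ with residue field size $q$ prime to $6$.
\end{thmabc}

The ring $\fO$ may have positive characteristic. The proof is constructive and
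rests on an explicit integral formula (Proposition~\ref{prop:integral}).

\subsection{Result: non-uniformity in class four}

\begin{thmabc}[Failure in class $4$]\label{thm:C}
There is a graph $\Gamma$ such that no $f\in\QQ(X)$ satisfies
$\kk(\GG_{\Gamma,4}(\ZZ/p^3))=f(p)$ for all sufficiently large primes $p$. In
particular, the analogue of Theorem~\ref{thm:B} for $c=4$ is false, even after
excluding finitely many primes.
\end{thmabc}

\begin{rem}
Our proof shows that a suitable graph is obtained by adding vertices to an
explicit graph on $18$ vertices; it does not single one out. The obstruction is
the residue of $p$ modulo $4$. We do not decide whether worse behaviour occurs,
and we make no claim about zeta functions for $c\ge5$.
\end{rem}

\subsection{Related work: Higman's question}

Higman \cite{Hig} asked whether the class number of the unitriangular group
$\mathrm U_n(\FF_q)$ is a polynomial in $q$. Pak and Soffer \cite{PS} confirmed
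this for $n\le16$, while Halasi and P\'alfy \cite{HP} showed that it fails for
pattern groups. Theorem~\ref{thm:A} answers the same question affirmatively for
all graphical groups.

The two settings are close. The Lie ring of $\mathrm U_n$ is the quotient of
$L_\Gamma$, for $\Gamma$ a path on $n-1$ vertices, in which only the squarefree
multidegrees survive. Our proof uses that the surviving multidegrees form an
initial segment of a translation-invariant total order, and the squarefree ones
do not.

\subsection{Methodology}

\paragraph{Reduced elements.}
We choose class representatives one multidegree at a time. This is the method of
inert and ramification points used for $\mathrm U_n$ by Vera-L\'opez and Arregi
\cite{VLA} and for other maximal unipotent subgroups by Goodwin \cite{Goo}. In
general, it leads to ranks of matrices which depend on the coordinates already
chosen. We prove that for graphical groups these ranks only depend on which
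homogeneous components vanish. The main tool is a cancellation law for Lie
brackets.

\paragraph{Lattices.}
In \cite{joins}, Theorem~\ref{thm:RV} is derived from the monomiality of ideals of
minors. In class~$3$, we instead attach a plane lattice to each vertex and solve
the relevant linear system outright.

\paragraph{Twins.}
In class~$4$, we add twin vertices to a graph and interpolate in their number.
This isolates parts of the class number as linear combinations of class numbers
of other graphs, in the spirit of Belkale and Brosnan \cite{BB}. One such part
counts quadruples of mutually tangent elements of $\PGL_2(\FF_p)$, a finite
analogue of Descartes' circle configurations.

\subsection{Overview}

In \S\ref{s:bg}, we recall facts on the Lie ring $L$. The cancellation law is
proved in \S\ref{s:cancel} and yields Theorem~\ref{thm:A} in \S\ref{s:A}.
Theorem~\ref{thm:B} is proved in \S\ref{s:B}. In \S\ref{s:twins}, we develop the
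interpolation argument which is used in \S\ref{s:C} to prove Theorem~\ref{thm:C}.

\subsection{Notation}

For a statement $S$, we let $[S]$ be $1$ if $S$ is true and $0$ otherwise. The set
of neighbours of $v$ is $\Nb(v)$. We write $\mu\le\nu$ for the coordinatewise order
on multidegrees. For $a,b\in R^2$, let $\br{a,b}=\det(a,b)$. A compact DVR $\fO$
has field of fractions $K$, uniformiser $\pi$, valuation $\ord$, and absolute
value with $|\pi|=q^{-1}$. Haar measures are normalised so that $\fO$ has
volume~$1$.

\section{Background on partially commutative Lie algebras}\label{s:bg}

\paragraph{Traces.}
A \emph{trace} is an element of the monoid
$\langle V\mid uv=vu\text{ for }u\not\sim v\rangle$. For a ring $R$, the monoid
algebra $A$ over $R$ is the enveloping algebra of $L\otimes R$, and
$L\otimes R\subset A$; see \cite{DK}. If $\mu$ and $\nu$ do not touch, then
$[A_\mu,A_\nu]=0$. Hence $L_\mu=0$ unless $\supp\mu$ is connected. Deleting the
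first, or the last, occurrence of a given letter is a well-defined operation on
traces.

In the next two lemmas and in \S\S\ref{s:cancel}--\ref{s:A}, we work over a field
$F$ in which $c!\ne0$ and write $L$ for $L\otimes F$. For $\cU\subset L$, let
$[\cU,L]=\sum_{u\in\cU}[u,L]$, and define $[\cU,A]$ likewise.

\begin{lemma}\label{lem:free}
Let $a\in L_\mu$ and $b\in L_\nu$ commute. If $\supp\mu$ meets $\supp\nu$, then
$a$ and $b$ are linearly dependent.
\end{lemma}
\begin{proof}
Both elements lie in the ideal generated by a common vertex. By Lazard
elimination \cite{DK}, this ideal is a free Lie algebra. Subalgebras of free Lie
algebras over fields are free \cite[Ch.~2]{Reu}, so abelian ones have dimension at
most $1$.
\end{proof}

\begin{lemma}\label{lem:retract}
If $\cU\subset L$ consists of homogeneous elements and $|\mu|\le c$, then
$L_\mu\cap[\cU,A]\subset[\cU,L]$.
\end{lemma}
\begin{proof}
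In degrees at most $c$, symmetrisation identifies $A$ with the symmetric algebra
of $L$, compatibly with the adjoint action. Project onto the first symmetric
power.
\end{proof}

\paragraph{Commuting pairs.}
Let $R$ be finite with $c!\in R^\times$, let $\fg=\fg_{\Gamma,c}\otimes R$, and let
$G=\GG_{\Gamma,c}(R)$. Conjugation by $y$ acts on $\fg$ as $\exp(\ad y)$, and it
fixes $x$ if and only if $[x,y]=0$. Hence
\begin{equation}\label{eq:prob}
\kk(G)=|G|\cdot\Pr\bigl([x,y]=0\bigr)
\end{equation}
for uniformly random $x,y\in\fg$. Given a basis of $\fg$, write
$(x,y)=\sum_e a_e\,e$ with $a_e\in R^2$. Then
$[x,y]=\sum_{\{e,f\}}\br{a_e,a_f}[e,f]$.

\section{Cancelling factors in Lie brackets}\label{s:cancel}

This section contains the only input on the structure of $L$ that
Theorem~\ref{thm:A} requires.

\begin{prop}[Cancellation law]\label{prop:cancel}
Let $\mu$ and $\nu$ touch, with $|\mu+\nu|\le c$. Let $0\ne a\in L_\mu$ and
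$0\ne b\in L_\nu$. Let $\cU$ (resp.\ $\cU'$) be a set of homogeneous elements of
$L$ whose multidegrees do not touch $\nu$ (resp.\ $\mu$). Suppose that
$[a,b]\in[\cU,L]+[\cU',L]$. Then
\[
a\in[\cU,L],\qquad b\in[\cU',L],\qquad\text{or}\qquad b\in Fa.
\]
\end{prop}
\begin{proof}
Discard all elements of $\cU\cup\cU'$ whose multidegree is not $\le\mu+\nu$. The
remaining elements of $\cU$ have multidegree $\le\mu$, and those of $\cU'$ have
multidegree $\le\nu$. If $\supp\mu=\supp\nu$, then nothing remains, so $[a,b]=0$
and Lemma~\ref{lem:free} applies.

Suppose that the supports differ. Their union is connected. By symmetry, we may
thus assume that there are adjacent vertices $v\in\supp\mu\setminus\supp\nu$ and
$w\in\supp\nu$. Neither $v$ nor $w$ occurs in an element of $\cU\cup\cU'$. Put
$J=[\cU,A]$ and $J'=[\cU',A]$. By Lemma~\ref{lem:retract}, it suffices to assume
$a\notin J$ and to deduce $b\in J'$.

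\emph{Separating $ab$ from $ba$.}
The \emph{height} of a trace containing $v$ is the number of occurrences of $w$
before the first $v$. Multiplication by letters other than $v$ and $w$ preserves
heights. Hence $J_\mu$ and $(J+J')_{\mu+\nu}$ are graded by height. Write
$a=\sum_ha_h$ accordingly and let $h$ be minimal with $a_h\notin J$. As $b$ does not
involve $v$, the component of height $h$ of $[a,b]$ is $a_hb-b\,a_{h-\nu_w}$. Since
$\nu_w>0$, we have $a_{h-\nu_w}\in J$. Since $b$ commutes with $\cU$, we have
$bJ\subset J$. Therefore $a_hb\in J+J'$.

\emph{Factorising.}
A trace $m$ of multidegree $\mu+\nu$ has at most one factorisation $m=m_1m_2$ into
traces of multidegrees $\mu$ and $\nu$. Define a linear map
$\Phi\colon A_{\mu+\nu}\to A_\mu\otimes A_\nu$ by $\Phi(m)=m_1\otimes m_2$ if such
a factorisation exists and $\Phi(m)=0$ otherwise.

Let $u\in\cU$ have multidegree $\lambda$. Let $z$ and $m$ be traces of multidegrees
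$\lambda$ and $\mu+\nu-\lambda$. If $m=m_1m_2$ with $m_2$ of multidegree $\nu$, then
$zm=(zm_1)m_2$ and $mz=(m_1z)m_2$, because $\lambda$ does not touch $\nu$.
Conversely, a factorisation of $zm$ (resp.\ $mz$) yields one of $m$ by deleting the
first (resp.\ last) occurrences of the letters of $z$, all of which lie in the
left factor. Thus $\Phi([u,m])$ is either $0$ or $[u,m_1]\otimes m_2$. This shows
that $\Phi(J_{\mu+\nu})\subset J_\mu\otimes A_\nu$. In the same way,
$\Phi(J'_{\mu+\nu})\subset A_\mu\otimes J'_\nu$.

It follows that $a_h\otimes b=\Phi(a_hb)$ vanishes in
$(A_\mu/J_\mu)\otimes(A_\nu/J'_\nu)$. As $a_h\notin J$, we obtain $b\in J'$.
\end{proof}

\section{Reduced elements and a proof of Theorem~\ref{thm:A}}\label{s:A}

Let $\fg=\fg_{\Gamma,c}\otimes F$. We compute the centralisers of suitable
representatives of the conjugacy classes and then count these representatives.

\subsection{Reduced elements}

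The subspaces $\fg_{\succeq\mu}=\bigoplus_{\nu\succeq\mu}L_\nu$ and
$\fg_{\succ\mu}$ are ideals, and $[\fg,\fg_{\succeq\mu}]\subset\fg_{\succ\mu}$. For
$x=\sum x_\mu\in\fg$, let $I_\mu(x)\subset L_\mu$ consist of the $\mu$-components
of the elements of $[x,\fg]\cap\fg_{\succeq\mu}$. This space only depends on
$x_{\prec\mu}=\sum_{\nu\prec\mu}x_\nu$, and
$\dim[x,\fg]=\sum_\mu\dim I_\mu(x)$.

The \emph{pattern} of $x$ is $\{\mu:x_\mu\ne0\}$. We call $x$ \emph{reduced} if
$x_\mu\notin I_\mu(x)$ for each $\mu$ in its pattern. If $x$ is reduced, then so is
each $x_{\prec\mu}$.

Fix a reduced element $x$ with pattern $P$. For $\kappa\in P$, choose a complement
$L'_\kappa$ of $Fx_\kappa$ in $L_\kappa$. For $\kappa\notin P$, let
$L'_\kappa=L_\kappa$. Each $y\in\fg$ is uniquely of the form
\[
y=\sum_{\nu\in P}\lambda_\nu x_\nu+\sum_{\kappa\in\cC}y'_\kappa
\qquad(\lambda_\nu\in F,\ y'_\kappa\in L'_\kappa),
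\]
and then
\begin{equation}\label{eq:expand}
[x,y]=\sum_{\nu\in P}\sum_{\kappa\in\cC}[x_\nu,y'_\kappa]
+\sum_{\nu,\kappa\in P,\ \nu\prec\kappa}(\lambda_\kappa-\lambda_\nu)[x_\nu,x_\kappa].
\end{equation}
Let $\omega(y)$ be the least among the following multidegrees, or $\infty$ if there
are none:
\begin{itemize}
\item $\kappa+P(\kappa)$, where $y'_\kappa\ne0$;
\item $\nu+\kappa$, where $\nu,\kappa\in P$ touch and $\lambda_\nu\ne\lambda_\kappa$.
\end{itemize}
Every nonzero term in \eqref{eq:expand} has multidegree $\succeq\omega(y)$.

\subsection{Leading terms do not cancel}

\begin{prop}\label{prop:lead}
If $\omega(y)=\mu$ with $|\mu|\le c$, then $[x,y]_\mu\ne0$.
\end{prop}
\begin{proof}
By the definition of $\omega(y)$,
\begin{equation}\label{eq:const}
\lambda_\alpha=\lambda_{\alpha'}\quad\text{whenever }\alpha,\alpha'\in P\text{ touch and }\alpha+\alpha'\prec\mu.
\end{equation}
Let $\nu\in P$ and $\kappa=\mu-\nu\in\cC$. Say that $\nu$ has
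\begin{itemize}
\item \emph{type} I if $\nu=P(\kappa)$ and $y'_\kappa\ne0$;
\item \emph{type} II if $\kappa\in P$ touches $\nu$, $\nu\prec\kappa$, and
$\lambda_\nu\ne\lambda_\kappa$.
\end{itemize}
Call $\nu$ \emph{active} if it has at least one type. In that case, let $z_\nu$ be
the sum of $y'_\kappa$ (for type I) and $(\lambda_\kappa-\lambda_\nu)x_\kappa$ (for
type II). Then $z_\nu\ne0$. Active elements exist, and \eqref{eq:expand} gives
$[x,y]_\mu=\sum_{\nu\text{ active}}[x_\nu,z_\nu]$.

Suppose that this sum vanishes. Let $\nu$ be the largest active element and
$\kappa=\mu-\nu$. Let $\alpha\prec\nu$ be active. If $\nu$ has type I, then $\alpha$
does not touch $\kappa$. If $\nu$ has type II, then $\alpha$ does not touch both
$\nu$ and $\kappa$, for otherwise \eqref{eq:const} would give
$\lambda_\nu=\lambda_\alpha=\lambda_\kappa$. We may therefore apply
Proposition~\ref{prop:cancel} with $a=x_\nu$ and $b=z_\nu$. We put $x_\alpha$ into
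$\cU$ if $\alpha$ does not touch $\kappa$, and into $\cU'$ otherwise.

The alternative $z_\nu\in Fx_\nu$ is impossible. It forces $\kappa=\nu$, so $\nu$
does not have type II and $0\ne z_\nu\in L'_\nu$. The alternative
$z_\nu\in[\cU',L]$ can only occur if $\cU'\ne\emptyset$. Then $\nu$ does not have
type I, so $\kappa\in P$ and $z_\nu$ is a multiple of $x_\kappa$.

In both remaining cases, we can thus write $\{\gamma,\gamma'\}=\{\nu,\kappa\}$ with
$\gamma\in P$ and
\begin{equation}\label{eq:inert}
x_\gamma\in\sum_\alpha[x_\alpha,L_{\gamma-\alpha}],
\end{equation}
where each $\alpha$ is active, satisfies $\alpha\prec\nu$ and $\alpha\le\gamma$, and
does not touch $\gamma'$.

We claim that for each such $\alpha$, no $\varepsilon\in P$ with
$\varepsilon\prec\alpha$ touches $\gamma-\alpha$. Suppose that $\varepsilon$ does.
Then $\varepsilon$ touches both $\gamma$ and
$\alpha'=\mu-\alpha=(\gamma-\alpha)+\gamma'$. Hence $\alpha$ does not have type I,
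so $\alpha'\in P$ and $\lambda_\alpha\ne\lambda_{\alpha'}$.

Next, we check that $\alpha\prec\gamma'$. This is clear if $\gamma'=\nu$, and also
if $\nu$ has type II, since then $\alpha\prec\nu\prec\kappa$. Otherwise
$\gamma'=\kappa$ and $\nu=P(\kappa)$. As $\alpha'\in P$ touches $\kappa$, we have
$\alpha'\succeq\nu$, that is, $\alpha\preceq\kappa$. Equality is excluded because
$\alpha$ does not touch $\kappa$.

Consequently, each of $\alpha+\gamma$, $\varepsilon+\gamma$, and
$\varepsilon+\alpha'$ is $\prec\mu$. The three pairs touch, so \eqref{eq:const}
yields $\lambda_\alpha=\lambda_\gamma=\lambda_\varepsilon=\lambda_{\alpha'}$. This
contradiction proves the claim.

By the claim, for $w\in L_{\gamma-\alpha}$, the element $[x,w]$ lies in
$\fg_{\succeq\gamma}$ and has $\gamma$-component $[x_\alpha,w]$. So \eqref{eq:inert}
shows that $x_\gamma\in I_\gamma(x)$, although $x$ is reduced.
\end{proof}

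\begin{cor}\label{cor:rank}
If $x$ is reduced with pattern $P$, then $\dim I_\mu(x)=r_\mu(P)$ whenever
$|\mu|\le c$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:lead},
$I_\mu(x)\cong\{y:\omega(y)\succeq\mu\}/\{y:\omega(y)\succ\mu\}$. The condition
$\omega(y)\succeq\mu$ says that $y'_\kappa=0$ whenever $\kappa+P(\kappa)\prec\mu$,
and that $\lambda$ is constant on the components formed by the edges of $P$ of
weight $\prec\mu$. Comparing dimensions gives \eqref{eq:r}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $F=\FF_q$ and $G=\GG_{\Gamma,c}(\FF_q)$. The stabiliser in $G$ of
$x+\fg_{\succeq\mu}$ consists of those $y$ with $[y,x]\in\fg_{\succeq\mu}$. For such
$y$, we have $\exp(\ad y)x\equiv x+[y,x]\pmod{\fg_{\succ\mu}}$. Hence the $G$-orbits
on $\fg/\fg_{\succ\mu}$ which lie above the orbit of $x+\fg_{\succeq\mu}$ correspond
to the cosets of $I_\mu(x)$ in $L_\mu$.

For each $\mu$ and each value of $x_{\prec\mu}$, choose a complement
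$C_\mu(x_{\prec\mu})$ of $I_\mu(x)$ in $L_\mu$. By induction along $\prec$, each
conjugacy class contains exactly one element $x$ with
$x_\mu\in C_\mu(x_{\prec\mu})$ for all $\mu$. These representatives are reduced.

We count those with pattern $P$ by choosing their components in increasing order.
The number $r_\mu(P)$ only depends on the elements of $P$ below $\mu$. By
Corollary~\ref{cor:rank}, applied to $x_{\prec\mu}$, there are thus
$q^{d_\mu-r_\mu(P)}-1$ choices for $x_\mu$ if $\mu\in P$, and there is one choice
otherwise. The process can be completed if and only if $P$ is admissible. Finally,
the class of $x$ has size $q^{\dim[x,\fg]}=q^{r(P)}$. \qed

\section{Class three: lattices attached to vertices}\label{s:B}

Let $\fO$ be a compact DVR with $q$ prime to $6$, and fix $k\ge0$. We express the
class number of $\GG_{\Gamma,3}(\fO/\fP^k)$ as an integral and deduce
Theorem~\ref{thm:B}.

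\subsection{The equations}

For a pair $(x,y)$ in $\fg_{\Gamma,3}\otimes\fO$, let $a_v\in\fO^2$ be the
coefficient of $v\in V$ and let $b_{uv}=-b_{vu}\in\fO^2$ be the coefficient of
$[u,v]$, where $u\sim v$. Components of degree $3$ are central. In degree $2$, the
congruence $[x,y]\equiv0\pmod{\fP^k}$ reads
\begin{equation}\label{eq:deg2}
\br{a_u,a_v}\in\fP^k\qquad(u\sim v).
\end{equation}

In degree $3$, we have
$[x,y]=\sum_w\sum_{\{u,v\}\in E}\br{a_w,b_{uv}}[w,[u,v]]$. The multidegree $2u+v$
has basis $[u,[u,v]]$. The multidegree of an induced path $u\sim v\sim w$ has basis
$[w,[u,v]]=[u,[w,v]]$. For a triangle, the three brackets in cyclic order are only
related by the Jacobi identity. The congruence in degree $3$ is therefore
equivalent to
\begin{equation}\label{eq:deg3}
\br{a_w,b_{uv}}+\br{a_u,b_{wv}}\in\fP^k\qquad(v\in V;\ u,w\in\Nb(v)),
\end{equation}
where $u=w$ is allowed.

\subsection{Solving the equations at a vertex}

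For a lattice $M\subset K^2$, let $\Delta(M)$ generate the fractional ideal
$\br{M,M}$. Then $M$ has volume $|\Delta(M)|$ and
\begin{equation}\label{eq:perp}
M^\perp:=\{z\in K^2:\br{M,z}\subset\fP^k\}=\pi^k\Delta(M)^{-1}M.
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $(a_i)$ and $(b_i)$ be finite families in $K^2$ such that the $a_i$ generate a
lattice $M$. Then $\br{a_i,b_j}+\br{a_j,b_i}\in\fP^k$ for all $i,j$ if and only if
there exists $s\in K$ with $b_i\in\pi^k\Delta(M)^{-1}(sa_i+M)$ for all $i$. In that
case, $s$ is unique modulo $\fO$.
\end{lemma}
\begin{proof}
Sufficiency and uniqueness follow from \eqref{eq:perp}. For necessity, we may
assume that $a_1,a_2$ is a basis of $M$. Replacing each $b_i$ by $b_i-ta_i$ does not
affect the congruences, so we may assume that $\br{a_2,b_1}=0$. The congruence for
$(i,j)=(1,1)$ gives $b_1\in M^\perp$. Those for $(1,2)$ and $(2,2)$ give
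$b_2\in M^\perp$. Those for $(1,j)$ and $(2,j)$ then give $b_j\in M^\perp$.
\end{proof}

\subsection{Decoupling the vertices}

Let $e_1,e_2$ be the standard basis of $\fO^2$. Given nonzero $a_v$ $(v\in V)$,
define
\begin{gather*}
M_v=\pi^k\fO^2+\sum_{u\sim v}\fO a_u,\qquad \Delta_v=\Delta(M_v),\qquad
\Delta_{uv}=\Delta(M_u+M_v),\\
D_v=\max\Bigl(\bigl\{|\br{m,\pi^ke_i}|:m\in M_v,\ i=1,2\bigr\}\cup
\bigl\{|\br{m,a_u}|:u\sim v,\ m\in M_u\cap M_v\bigr\}\Bigr).
\end{gather*}

\begin{prop}\label{prop:integral}
Let $d$ be the rank of $\fg_{\Gamma,3}$. Then
\[
\kk\bigl(\GG_{\Gamma,3}(\fO/\fP^k)\bigr)=q^{kd}\int
\prod_{v\in V}\frac{|\Delta_v|}{D_v}\prod_{\{u,v\}\in E}\frac{q^{-2k}}{|\Delta_{uv}|}\,\mathrm da,
\]
where the integral extends over all $a\in(\fO^2)^V$ which satisfy \eqref{eq:deg2}.
\end{prop}
\begin{proof}
By \eqref{eq:prob}, it suffices to show that, for fixed $a$, the integrand is the
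volume of the set $B$ of integral solutions $b$ of \eqref{eq:deg3}.

At each vertex $v$, apply Lemma~\ref{lem:vertex} to the pairs $(a_u,b_{uv})$ for
$u\sim v$, together with the two pairs $(\pi^ke_i,0)$. The additional congruences
express that the $b_{uv}$ are integral. Thus $b\in B$ if and only if there exists
$s\in(K/\fO)^V$, necessarily unique, such that
\begin{equation}\label{eq:virtual}
s_v\pi^ke_i\in M_v\qquad(v\in V,\ i=1,2)
\end{equation}
and, for each edge,
\[
b_{uv}\in\bigl(\pi^k\Delta_v^{-1}s_va_u+M_v^\perp\bigr)\cap\bigl(-\pi^k\Delta_u^{-1}s_ua_v+M_u^\perp\bigr).
\]
This intersection is either empty or a coset of $(M_u+M_v)^\perp$, of volume
$q^{-2k}/|\Delta_{uv}|$. Since $M_u^\perp+M_v^\perp=(M_u\cap M_v)^\perp$, it is
nonempty if and only if
\begin{equation}\label{eq:edge}
s_v\frac{\br{m,a_u}}{\Delta_v}+s_u\frac{\br{m,a_v}}{\Delta_u}\in\fO\qquad(m\in M_u\cap M_v).
\end{equation}
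Both fractions lie in $\fO$, because $a_u\in M_v$ and $a_v\in M_u$. Let $\cS$ be the
set of all $s$ which satisfy \eqref{eq:virtual} and \eqref{eq:edge}. It remains to
show that $|\cS|=\prod_v|\Delta_v|/D_v$.

Let $s\in\cS$ and put $n_v=\max_{m\in M_v}|\br{m,a_v}/\Delta_v|$. Choose
$\theta\in\fO$ with $|\theta|=\min(1,1/n_v)$. Then $\theta a_v$ lies in $M_v$, and in
$M_u$ for every $u\sim v$. Taking $m=\theta a_v$ in \eqref{eq:edge} shows that
$s_v\br{\theta a_v,z}/\Delta_v\in\fO$ for $z=a_u$. By \eqref{eq:virtual}, the same
holds for $z=\pi^ke_i$, hence for all $z\in M_v$. So $|s_v|\min(n_v,1)\le1$, that is,
\[
s_v\in\fO\qquad\text{or}\qquad|s_v|\,n_v\le1.
\]

Now consider the two summands in \eqref{eq:edge}. If $s_u\in\fO$ or $s_v\in\fO$,
then one of them is integral. Otherwise their product has absolute value at most
$|s_u|n_u\cdot|s_v|n_v\le1$, and again one of them is integral. As their sum is
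integral, both are. Therefore \eqref{eq:virtual} and \eqref{eq:edge} together are
equivalent to the separate conditions $|s_v|\le|\Delta_v|/D_v$ for $v\in V$. Each of
these has $|\Delta_v|/D_v$ solutions in $K/\fO$.
\end{proof}

For $k=1$, this gives a second derivation of the class number in
Example~\ref{ex:path}.

\subsection{Proof of Theorem~\ref{thm:B}}

Let $V=\{1,\dots,n\}$. Outside a null set, write $a_v=x_v(1,\sigma_v)$ with
$x_v\ne0$, put $\sigma_0=0$, and assume that $\sigma_0,\dots,\sigma_n\in K$ are
distinct. Let $\alpha_v=\ord(x_v)$ and $\beta_{uv}=\ord(\sigma_u-\sigma_v)$ for
$0\le u<v\le n$.

The brackets between distinct members of $\{a_1,\dots,a_n,e_1,e_2\}$ have valuations
$0$, $\alpha_v$, $\alpha_v+\beta_{0v}$, and $\alpha_u+\alpha_v+\beta_{uv}$. By
\eqref{eq:perp},
\[
M_u\cap M_v=\Delta(N)^{-1}N,\qquad\text{where }N=\Delta_u^{-1}M_u+\Delta_v^{-1}M_v.
\]
So all lattices in Proposition~\ref{prop:integral} are generated by explicit
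multiples of the $a_v$ and $e_i$. The integrand is thus $q^{\phi(k,\alpha,\beta)}$,
where $\phi$ is built from integral linear forms by sums, differences, and minima,
independently of $\fO$. The domain of integration is defined by homogeneous linear
inequalities in $(k,\alpha,\beta)$.

Next, we compute the volume of the set of $a$ with given $(\alpha,\beta)$. It is
zero unless $\beta$ satisfies the ultrametric inequalities, which we now assume.
Choose the $\sigma_v$ in turn. Let $\beta_v=\max_{u<v}\beta_{uv}$. The $\sigma_u$
with $u<v$ and $\beta_{uv}=\beta_v$ lie in one ball of volume $q^{-\beta_v}$. They
occupy $j_v$ of its $q$ maximal subballs, where $j_v$ only depends on the relative
order of the entries of $\beta$. The possible $\sigma_v$ fill the remaining
subballs. The volume in question is therefore
\[
\prod_{v=1}^n(1-q^{-1})(1-j_vq^{-1})\,q^{-2\alpha_v-\beta_v}.
\]

The relevant triples $(k,\alpha,\beta)$ lie in the pointed cone given by $k\ge0$,
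$\alpha_v\ge0$, $\alpha_v+\beta_{0v}\ge0$, and $\beta_{uv}\ge-\sum_w\alpha_w$.
Partition them into finitely many relatively open rational cones $C$, on each of
which $\phi$ is linear and the order type of $\beta$ is constant. We obtain
\[
\Zcc_{\GG_{\Gamma,3}\otimes\fO}(T)=\sum_Cf_C(q^{-1})\sum_{(k,\alpha,\beta)\in C}q^{\ell_C(k,\alpha,\beta)}T^k,
\]
where the inner sums range over integer points, and the cones $C$, polynomials
$f_C$, and linear forms $\ell_C$ do not depend on $\fO$.

For large $q$, each $f_C(q^{-1})$ is positive, so each inner sum converges for small
$T>0$. Hence every extreme ray of $C$ has $k>0$, or $k=0$ and $\ell_C<0$. The inner
sums therefore converge for every $q>1$ and small $T$. By the rationality of
generating functions of rational cones \cite[\S4.5]{Sta}, each is a fixed rational
function of $q$ and $T$. \qed

\section{Adding twins to graphs}\label{s:twins}

In this section and the next, $c=4$ and $R=\ZZ/p^3$ for a prime $p\ge5$. A function
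of $p$ is \emph{tame} if it agrees with a rational function for all large $p$. We
show that tameness of all class numbers would persist after imposing conditions on
the components of degree~$1$.

For a pair $(x,y)$ in $\fg_{\Gamma,4}\otimes R$, let $a_v\in R^2$ be the coefficient
of $v\in V$. For $S\subset V$, let $\ell(S)$ be the length of the $R$-module
$\sum_{v\in S}Ra_v$, and put
\[
\theta_S=\sum_{t\in S}\ell\bigl(S\cup\Nb(t)\bigr).
\]

\begin{prop}\label{prop:twins}
Suppose that $\kk(\GG_{\Gamma,4}(R))$ is tame for every graph $\Gamma$. Then for
every graph $\Gamma$, all $S_1,\dots,S_r\subset V$, and all integers
$h_1,\dots,h_r$, the probability
\[
\Pr\bigl([x,y]=0\text{ and }\theta_{S_i}=h_i\text{ for }i=1,\dots,r\bigr)
\]
is tame.
\end{prop}
\begin{proof}
We use induction on $r$, simultaneously for all graphs. The case $r=0$ is
\eqref{eq:prob}. Let $r\ge1$ and $S=S_r$. Let $\Gamma_n$ be obtained from $\Gamma$
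by adding pairwise nonadjacent \emph{twins} $z_1,\dots,z_n$, each with
neighbourhood $S$. Let $\Pi_n$ be the probability, for $\Gamma_n$, that $[x,y]=0$
and $\theta_{S_i}=h_i$ for $i<r$. Each $\Pi_n$ is tame by induction.

\emph{The linear part.}
Decompose $(x,y)$ by its degree in the twins. Let $\eta$ be the part of degree $0$.
The part of degree $1$ is a tuple $(\xi_1,\dots,\xi_n)\in Y^n$, where $Y$ is a free
$R$-module whose rank $\rho$ is independent of $n$ and $p$. Let $\cY=\sum R\xi_i$.
The $\theta_{S_i}$ only depend on $\eta$ and $\cY$. The group $\GL_n(R)$ acts on the
Lie ring by linear substitutions of the twins. As $R$ is local, it permutes the
tuples with given $\cY$ transitively. Let $n\ge\rho$. To compute the probability of
$[x,y]=0$ given $\eta$ and $\cY$, we may thus take $\xi_1,\dots,\xi_\rho$ to be
fixed generators of $\cY$ and $\xi_i=0$ for $i>\rho$.

\emph{The remaining coordinates.}
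Coordinates of degree at least $2$ in the twins have total degree at least $3$.
They enter $[x,y]$ linearly, with coefficients taken from the $a_v$. Split the
equation $[x,y]=0$ according to the set of twins $z_i$ with $i>\rho$ that occur.
The resulting systems involve disjoint sets of unknowns. There is one system
involving none of these twins, and it does not depend on $n$. Each single twin
yields a copy of one homogeneous linear system, and each pair of twins yields a
copy of another. Larger sets yield no condition. So the conditional probability is
\begin{equation}\label{eq:cond}
C\,p^{-\alpha(n-\rho)-\beta\binom{n-\rho}2},
\end{equation}
where $C$, $\alpha$, $\beta$ depend on $(\eta,\cY)$ but not on $n$, and the integers
$\alpha,\beta\ge0$ are bounded independently of $p$.

If $\cY=0$, then we may treat all twins in this way. In that case, \eqref{eq:cond}
takes the form $[\eta\text{ is a commuting pair}]\cdot p^{-\alpha' n-\beta\binom n2}$.
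Here $\beta$ is the length of the image of the map
\[
(R^2)^S\ni(\zeta_t)\mapsto\sum_{t\in S}\ \sum_{v\in S\cup\Nb(t)}\br{a_v,\zeta_t}\,[v,[z_1,[z_2,t]]],
\]
with $\Nb(t)$ taken in $\Gamma$. The trace $vz_1tz_2$ has coefficient $-1$ in
$[v,[z_1,[z_2,t]]]$ and does not occur in the other brackets of this sum. Hence
$\beta=\theta_S(\eta)$.

\emph{Interpolation.}
The probability that $\xi_1,\dots,\xi_n$ generate $\cY$ is
$\sum_{\cY'\subset\cY}\operatorname{mob}(\cY',\cY)\,|Y:\cY'|^{-n}$, where
$\operatorname{mob}$ is the M\"obius function of the lattice of submodules.
Multiplying by \eqref{eq:cond} and averaging, we obtain
\[
\Pi_n=\sum_{\alpha,\beta}C_{\alpha\beta}(p)\,p^{-\alpha n-\beta\binom n2}\qquad(n\ge\rho),
\]
where $(\alpha,\beta)$ ranges over a finite subset of $\ZZ^2$ which does not depend
on $p$. Each pair $(\eta,\cY)$ contributes to a single value of $\beta$. If
$\cY\ne0$, then its contributions to the $C_{\alpha\beta}$ add up to zero, because
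$\sum_{\cY'}\operatorname{mob}(\cY',\cY)=0$. It follows that
$\sum_\alpha C_{\alpha h_r}$ is the probability in the statement.

The sequences $n\mapsto X^{-\alpha n-\beta\binom n2}$ $(n\ge\rho)$ are linearly
independent over $\QQ(X)$, as one sees by comparing degrees for large $n$. So for
large $p$, each $C_{\alpha\beta}$ is a fixed $\QQ(p)$-linear combination of finitely
many $\Pi_n$, and is thus tame.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{s:C}

We exhibit a probability as in Proposition~\ref{prop:twins} which is not tame.

\subsection{Setup}

Start with the complete graph on a set $U$ of four vertices. Subdivide each edge
$\{u,u'\}$ by a vertex $w_{uu'}$ and attach two leaves $w_u^1,w_u^2$ to each
$u\in U$. The resulting graph $\Gamma$ on $18$ vertices is bipartite, with parts $U$
and $W$ say, and has no $4$-cycles. Impose the conditions
\[
\theta_{\{w_u^1\}}=\theta_{\{w_u^2\}}=1,\qquad\theta_{\{w_u^1,w_u^2\}}=4,\qquad\theta_{\{w_{uu'}\}}\le1.
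\]
The first three say that the modules $Ra_u+Ra_{w_u^i}$ $(i=1,2)$ are distinct and of
length $1$. This forces $a_u=0$. Altogether, the conditions are equivalent to:
\begin{equation}\label{eq:star}
\begin{gathered}
a_u=0\ \ (u\in U),\qquad a_w=p^2\bar a_w\text{ with }\bar a_w\in\FF_p^2\ \ (w\in W),\\
\bar a_{w_u^1},\bar a_{w_u^2}\text{ is a basis of }\FF_p^2\ \ (u\in U).
\end{gathered}
\end{equation}
Let $\Pi$ be the probability that $[x,y]=0$ and \eqref{eq:star} holds. By
Proposition~\ref{prop:twins}, it suffices to show that $\Pi$ is not tame.

\subsection{The equations}

Assume \eqref{eq:star}. Let $b_{wu}\in R^2$ be the coefficient of $[w,u]$ in
$(x,y)$. Write the part of $(x,y)$ with one letter from $W$ and two from $U$ as
$\frac12\sum_w\sum_{u,u'\in\Nb(w)}f_{wuu'}[u,[u',w]]$, where $f_{wuu'}=f_{wu'u}$. The
equation $[x,y]=0$ is trivial in degree $2$ and otherwise splits into three parts.

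\begin{enumerate}[(a)]
\item\label{a} In degree $3$, we obtain $\br{a_w,b_{w'u}}+\br{a_{w'},b_{wu}}=0$ for
$w,w'\in\Nb(u)$.

\item\label{b} Consider multidegrees with three letters from $W$ and one letter
$u\in U$. The coefficients of the $[w,[w',u]]$ in $x$ and in $y$, taken modulo $p$,
define two quadratic forms $Q_1,Q_2$ in variables indexed by $\Nb(u)$. The
$\bar a_w$ define two independent linear forms $\Lambda_1,\Lambda_2$. The equation
is $\Lambda_1Q_2=\Lambda_2Q_1$. It has $p^5$ solutions, whatever the $\bar a_w$, and
these coefficients occur in no other equation.

\item\label{c} Consider multidegrees with two letters from each of $U$ and $W$. For
a walk $w'\sim u\sim w\sim u'$, with repetitions allowed, the vanishing of the
coefficient of the trace $w'uwu'$ in $[x,y]$ reads
\begin{equation}\label{eq:walk}
\br{a_{w'},f_{wuu'}}=\br{b_{w'u},b_{wu'}}.
\end{equation}
These equations are also sufficient. Indeed, as $\Gamma$ has no $4$-cycles, there are
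four cases.
\begin{itemize}
\item A path on four vertices has basis $[[w',u],[w,u']]$, in which $w'uwu'$ has
coefficient $1$.
\item The multidegree $2w+2u$ has basis $[w,[u,[u,w]]]$, in which $wuwu$ has
coefficient $-2$.
\item The multidegree $w+w'+2u$ has basis $[[w,u],[w',u]]$, $[u,[w,[w',u]]]$. The
coefficients of $(wuw'u,\,w'uwu)$ are $(1,-1)$ and $(1,1)$.
\item The multidegree $2w+u+u'$ has basis $[[w,u],[w,u']]$, $[w,[u,[u',w]]]$. The
coefficients of $(wuwu',\,wu'wu)$ are $(1,-1)$ and $(-1,-1)$.
\end{itemize}
\end{enumerate}
Multidegrees with three letters from $U$ give no condition, since $a_u=0$.

As the $\bar a_w$ with $w\sim u$ span $\FF_p^2$, part \ref{a} says that
$b_{wu}\equiv t_u\bar a_w\pmod p$ for some $t_u\in\FF_p$. Equation \eqref{eq:walk}
for $u=u'$ and the two leaves at $u$ then gives $t_u^2=0$. So $b_{wu}$ is divisible
by $p$, and \ref{a} holds automatically. Let $\bar b_{wu}\in\FF_p^2$ be the
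reduction of $b_{wu}/p$. Then \eqref{eq:walk} becomes
\begin{equation}\label{eq:walkbar}
\br{\bar a_{w'},\bar f_{wuu'}}=\br{\bar b_{w'u},\bar b_{wu'}}\qquad(w'\sim u\sim w\sim u')
\end{equation}
over $\FF_p$. It determines $\bar f$ uniquely if it is soluble. Hence $\Pi=p^{-e}N$,
where $e$ does not depend on $p$ and $N$ is the number of $(\bar a,\bar b)$ as above
for which \eqref{eq:walkbar} is soluble.

\subsection{Regular and singular vertices}

Let $B_u\subset\FF_p^2$ be the span of the $\bar b_{wu}$ with $w\sim u$. Call $u$
\emph{regular} if $B_u=\FF_p^2$ and \emph{singular} otherwise.

First consider \eqref{eq:walkbar} for $u=u'$. If $u$ is singular, then $\bar f_{wuu}=0$
is a solution. If $u$ is regular, then solubility forces every linear relation among
the $\bar a_{w'}$ to hold among the $\bar b_{w'u}$. So $\bar b_{wu}=g_u\bar a_w$ for a
unique $g_u\in\GL_2(\FF_p)$. Conversely, $\bar f_{wuu}=\det(g_u)\bar a_w$ is then a
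solution.

Next, let $w=w_{uu'}$ and $\bar f=\bar f_{wuu'}$. The equations are
\begin{equation}\label{eq:two}
\br{\bar a_{w'},\bar f}=\br{\bar b_{w'u},\bar b_{wu'}}\ \ (w'\sim u),\qquad
\br{\bar a_{w''},\bar f}=\br{\bar b_{w''u'},\bar b_{wu}}\ \ (w''\sim u').
\end{equation}

Suppose that $u$ and $u'$ are regular. Let $h=\adj(g_u)g_{u'}$, where $\adj$ denotes
the adjugate. Then \eqref{eq:two} says that $\bar f=h\bar a_w=\adj(h)\bar a_w$. So the
number of possible $\bar a_w$ is
\[
\Omega(g_u,g_{u'})=|\ker(2h-\tr h)|.
\]

Suppose that $u$ is singular. We claim that \eqref{eq:two} forces $\bar f=0$. If
$\bar b_{wu}=0$, then this follows from the second set of equations. Otherwise,
taking $w'=w''=w$ gives $\br{\bar b_{wu},\bar b_{wu'}}=0$. Hence
$\bar b_{wu'}\in B_u$, and the first set of equations gives $\bar f=0$. Thus
\eqref{eq:two} is soluble if and only if
$\br{B_u,\bar b_{wu'}}=\br{B_{u'},\bar b_{wu}}=0$. If $u'$ is singular, then
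$\bar a_w$ is arbitrary. If $u'$ is regular, then $\bar b_{wu}=0$, and there are
$p^{2-\dim B_u}$ choices for $\bar a_w$, independently of $g_{u'}$.

The conditions on the vectors $\bar b_{wu}$ at singular vertices, and the numbers
just found, only involve which of these vectors vanish and which are proportional.
The number of tuples in $\FF_p^2$ with prescribed data of this kind is a polynomial
in $p$. Sorting by the set $S$ of regular vertices, we obtain
\begin{equation}\label{eq:N}
N=\sum_{S\subset U}\varphi_S(p)\,Z_{|S|},\qquad
Z_j=\sum_{g_1,\dots,g_j\in\GL_2(\FF_p)}\ \prod_{i<i'}\Omega(g_i,g_{i'}),
\end{equation}
for polynomials $\varphi_S$ with $\varphi_U(p)=|\GL_2(\FF_p)|^4$.

\subsection{Tangency in $\PGL_2$}

Let $G=\PGL_2(\FF_p)$. Call $g,g'\in G$ \emph{tangent} if $g^{-1}g'$ is a nontrivial
unipotent element. The function $\Omega$ descends to $G\times G$, where
\[
\Omega(g,g')=1+(p-1)\,[g,g'\text{ are tangent}]+(p^2-1)\,[g=g'].
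\]
For a graph $H$, let $J(H)$ be the number of maps from its vertex set to $G$ which
send adjacent vertices to tangent elements. Expanding the products in \eqref{eq:N}
expresses $N$ as a $\ZZ[p]$-linear combination of the $J(H)$, where $H$ has at most
four vertices. The complete graph $\mathrm K_4$ has the nonzero coefficient
$(p-1)^{10}\varphi_U(p)$. The following lemma therefore completes the proof.

\begin{lemma}
Among graphs $H$ on at most four vertices, $J(H)$ is tame if and only if
$H\ne\mathrm K_4$.
\end{lemma}
\begin{proof}
The nontrivial unipotent elements of $G$ form one conjugacy class. They are
represented by the matrices $1+\mathsf n$, where $\mathsf n$ is one of the $p^2-1$
nonzero nilpotent matrices. Hence $G\times G$ acts transitively on ordered tangent
pairs, and $J(\mathrm K_2)=|G|(p^2-1)$. Distinct elements $1+\mathsf n$ and
$1+\mathsf n'$ are tangent if and only if $(1-\mathsf n)(1+\mathsf n')$ has trace
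$\pm2$, that is, $\tr(\mathsf n\mathsf n')\in\{0,4\}$.

The elements tangent to both $1$ and
$\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ are thus given by
\[
\mathsf n=\begin{bmatrix}0&t\\0&0\end{bmatrix}\ \ (t\ne0,1)\qquad\text{and}\qquad
\mathsf n=\begin{bmatrix}s&-s^2/4\\4&-s\end{bmatrix}\ \ (s\in\FF_p).
\]
In particular, $J(\mathrm K_3)=|G|(p^2-1)(2p-2)$. Any two distinct elements of the
first family are tangent. Between the two families, $\tr(\mathsf n\mathsf n')=4t$, so
there is no tangency. Within the second family,
$\tr(\mathsf n\mathsf n')=-(s-s')^2$, so tangency means $(s-s')^2=-4$. Therefore
\[
J(\mathrm K_4)=|G|\,(p^2-1)\Bigl((p-2)(p-3)+2p\cdot[p\equiv1\bmod4]\Bigr),
\]
which is not tame.

For the $4$-cycle $\mathrm C_4$, we use Frobenius' formula. The irreducible
characters $\chi$ of $G$ which do not vanish on the unipotent class take the value
$\pm1$ there. There are $2$ of degree $1$, $(p-3)/2$ of degree $p+1$, and $(p-1)/2$
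of degree $p-1$; see \cite[\S5.2]{FH}. So
$J(\mathrm C_4)=(p^2-1)^4\sum_\chi\chi(1)^{-2}$ is tame.

Every other graph on at most four vertices is built from $\mathrm K_1$,
$\mathrm K_2$, and $\mathrm K_3$ by disjoint unions and by gluing along a vertex or an
edge. By transitivity, gluing $H_1$ and $H_2$ along $H_0$ in this way gives
$J(H_1)J(H_2)/J(H_0)$, which is tame.
\end{proof}

Thus $N$, and hence $\Pi$, is not tame. By Proposition~\ref{prop:twins}, the class
number $\kk(\GG_{\Gamma',4}(\ZZ/p^3))$ is not tame for some graph $\Gamma'$. \qed

\end{document}
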